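# A bidiagonal basis for the up–down operator on Young's lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Stanley proved the Miller–Reiner conjecture for Young's lattice: if $T=\frac{\partial}{\partial p_1}p_1$ acts on symmetric functions of degree $n$, then $T+xI$ has a Smith normal form over $\mathbb Z[x]$. We give a short proof. The products $p_1^{\,n-|\nu|}m_\nu$ with $\nu_1=\nu_2$ form an integral basis in which $T$ is a direct sum of bidiagonal blocks, and the Smith form can be read off from these blocks.

## 1. Introduction

Let $\Lambda^n$ be the group of homogeneous symmetric functions of degree $n$ in $z_1,z_2,\dots$ with integer coefficients. Write $m_\mu$, $s_\mu$ and $p_k$ for the monomial, Schur and power sum symmetric functions, and $p(n)$ for the number of partitions of $n$. We use only two textbook facts [2, I.2–I.3]:

* Each of $\{m_\mu:\mu\vdash n\}$ and $\{s_\mu:\mu\vdash n\}$ is a $\mathbb Z$-basis of $\Lambda^n$.
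* Every symmetric function is uniquely a polynomial over $\mathbb Q$ in $p_1,p_2,\dots$. This defines $\partial/\partial p_1$.

Fix $n\ge1$, and let $M$ be the matrix of the operator
$$T f=\frac{\partial}{\partial p_1}(p_1f)$$
in the Schur basis of $\Lambda^n$. This is the matrix of $DU$ on rank $n$ of Young's lattice $Y$, where $U$ and $D$ are the up and down operators. Put
$$a_i=x+i\quad(1\le i<n),\qquad a_n=x+n+1,\qquad \alpha_k=a_1a_2\cdots a_k,$$
and
$$\lambda(n)=\bigl(p(n)-p(n-1),\ \dots,\ p(2)-p(1),\ p(1)\bigr).$$

**Theorem** (Cai–Stanley [1]). *Let $j_1\le\dots\le j_t$ be the parts of the partition conjugate to $\lambda(n)$. There exist $P,Q\in\mathrm{SL}(p(n),\mathbb Z[x])$ such that*
$$P\,(M+xI)\,Q=\operatorname{diag}(1,\dots,1,\alpha_{j_1},\dots,\alpha_{j_t}).$$

Since $\mathbb Z[x]$ is not a principal ideal domain, the main point is that a Smith form exists at all.

### Previous work

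Miller and Reiner [3] conjectured that $DU+xI$ has a Smith form over $\mathbb Z[x]$ for every differential poset. They proved this for the Young–Fibonacci posets. We know of two published proofs for Young's lattice.

* **Cai and Stanley [1]** use the basis of complete symmetric functions. They group partitions into strings and order the strings so that the matrix is block *triangular*. They then prove a vanishing pattern in the off-diagonal blocks and derive divisibility relations from it. Finally they track those relations through several rounds of row and column operations, in order to cancel the off-diagonal blocks.
* **Shah [4]** treats a class of differential posets that includes all powers $Y^r$. He restates the problem as the existence of a decomposition into cyclic $\mathbb Z[x]$-modules and argues by induction on the rank. At each step he lifts the cyclic generators along $D$ and corrects them by a second induction, using Hermite normal forms and a primitivity argument. The hypotheses of this general theorem must then be verified for $Y$.

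Nie also obtained generalizations, which are reported in [4, 5]. To our knowledge his proofs are unpublished.

### What is new

We give an explicit $\mathbb Z$-basis of $\Lambda^n$ in which $T$ is block *diagonal*, with bidiagonal blocks. A comparison of leading monomials shows that it is a basis, and one use of the product rule gives the matrix. The main work of both earlier proofs disappears, since there are no off-diagonal blocks to cancel and no generators to lift or correct. The basis also shows that the cyclic generators can be taken to be monomial symmetric functions (Section 3). We treat only $Y$, and not the larger class of posets in [4].

The chains in Step 3 below are a reindexing of the strings of [1]. The reduction of a single bidiagonal block in Step 4 is standard and also appears there. The rule for differentiating $m_\nu$ in Step 2 is classical (compare [2, I.5, Example 3]). All three are proved here.

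## 2. Proof of the theorem

Pad partitions with zeros, and call $\nu$ **flat** if $\nu_1=\nu_2$. Thus $\varnothing$ is flat and $(1)$ is not. Let $F$ be the set of flat partitions of size at most $n$, and define
$$b_\nu=p_1^{\,n-|\nu|}\,m_\nu\in\Lambda^n\qquad(\nu\in F).$$

### Step 1. The $b_\nu$ form a $\mathbb Z$-basis of $\Lambda^n$

Lengthening the first row,
$$\nu\longmapsto\hat\nu=(\nu_1+n-|\nu|,\ \nu_2,\ \nu_3,\ \dots),\tag{1}$$
is a bijection from $F$ to the partitions of $n$. Its inverse is $\mu\mapsto(\mu_2,\mu_2,\mu_3,\dots)$.

In lexicographic order, the leading term of $p_1$ is $z_1$ and that of $m_\nu$ is $z^\nu$. So the leading term of $b_\nu$ is $z^{\hat\nu}$, with coefficient $1$. The matrix expressing the $b_\nu$ in terms of the $m_{\hat\nu}$ is therefore integral and unitriangular.

### Step 2. The action of $T$

Adjoining a variable $y$ replaces each $p_k$ by $p_k+y^k$. Hence, for any symmetric function $f$, the coefficient of $y^1$ in $f(y,z_1,z_2,\dots)$ is $\partial f/\partial p_1$. Taking $f=m_\nu$, we see that $\partial/\partial p_1$ deletes one part $1$ from the index of $m_\nu$, and sends $m_\nu$ to $0$ if there is no such part.

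If $\nu\in F$ has a part $1$, let $\nu^-$ be obtained by deleting one such part, with the single exception $(1,1)^-=\varnothing$. Then $\nu^-\in F$, because outside the exceptional case $\nu$ has at least three nonzero parts and the first two are untouched. The product rule, applied to $p_1^{\,n-|\nu|+1}m_\nu$, gives
$$
Tb_\nu=(n-|\nu|+1)\,b_\nu+
\begin{cases}
b_{\nu^-}&\text{if $\nu$ has a part $1$,}\\
0&\text{otherwise.}
\end{cases}\tag{2}
$$
This includes the case $\nu=(1,1)$, since $p_1^{\,n-1}m_{(1)}=p_1^{\,n}=b_\varnothing$.

### Step 3. The blocks

The possible sizes of members of $F$ are $n,n-1,\dots,2,0$. Let $F_1,\dots,F_n$ be the corresponding subsets of $F$, in this order. Then
$$x+n-|\nu|+1=a_i\qquad\text{for }\nu\in F_i.$$
The bijection (1), with any $d\ge1$ in place of $n$, shows that there are $p(d)$ flat partitions of size at most $d$. So for $d\ge2$ there are $p(d)-p(d-1)$ of size exactly $d$. As $F_n=\{\varnothing\}$, we get
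$$(|F_1|,\dots,|F_n|)=\lambda(n).$$

For $i<n$, each member of $F_{i+1}$ equals $\nu^-$ for exactly one $\nu$, and this $\nu$ lies in $F_i$. It is obtained by appending a part $1$ (two such parts in the case of $\varnothing$). Hence $F$ is the disjoint union of the chains
$$\nu\to\nu^-\to\nu^{--}\to\cdots\qquad(\nu\in F_1),$$
each continued until no part $1$ remains. The $i$th term of a chain lies in $F_i$, so exactly $|F_i|$ chains have at least $i$ terms. Thus the chain sizes form the partition conjugate to $\lambda(n)$; that is, they are $j_1,\dots,j_t$.

List the basis chain by chain, with the chains in weakly increasing order of size. By (2), the matrix of $T+xI$ in this basis is
$$
\bigoplus_{k=1}^{t}B(a_1,\dots,a_{j_k}),
\qquad\text{where}\quad
B(f_1,\dots,f_s)=
\begin{pmatrix}
f_1&&&\\
1&f_2&&\\
&\ddots&\ddots&\\
&&1&f_s
\end{pmatrix}.\tag{3}
$$
By Step 1, $M+xI$ is conjugate to this direct sum by a matrix in $\mathrm{GL}(p(n),\mathbb Z)$.

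### Step 4. The Smith form

We have
$$
\begin{pmatrix}0&1\\-1&f_1\end{pmatrix}
\begin{pmatrix}f_1&0\\1&f_2\end{pmatrix}
\begin{pmatrix}1&-f_2\\0&1\end{pmatrix}
=\begin{pmatrix}1&0\\0&f_1f_2\end{pmatrix},
$$
and both outer factors have determinant $1$. For $s\ge2$, applying them to the first two rows and columns turns $B(f_1,\dots,f_s)$ into $(1)\oplus B(f_1f_2,f_3,\dots,f_s)$. Repeating this turns the $k$th block of (3) into $\operatorname{diag}(1,\dots,1,\alpha_{j_k})$. After conjugating by a permutation matrix, we obtain
$$P\,(M+xI)\,Q=\operatorname{diag}(1,\dots,1,\alpha_{j_1},\dots,\alpha_{j_t})$$
for some matrices $P,Q$ over $\mathbb Z[x]$.

We used only conjugations and operations of determinant $1$, so $\det P=\det Q=\pm1$. If the sign is negative, negate the first row of $P$ and the first column of $Q$. This leaves the diagonal matrix unchanged and puts $P$ and $Q$ in $\mathrm{SL}(p(n),\mathbb Z[x])$. $\qquad\blacksquare$

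## 3. An example and a consequence

For $n=6$ the eleven basis vectors fall into four chains.

| Basis vectors along the chain | Smith entry |
|---|---|
| $m_{33}$ | $x+1$ |
| $m_{222}$ | $x+1$ |
| $m_{2211},\ p_1m_{221},\ p_1^2m_{22}$ | $(x+1)(x+2)(x+3)$ |
| $m_{111111},\ p_1m_{11111},\ p_1^2m_{1111},\ p_1^3m_{111},\ p_1^4m_{11},\ p_1^6$ | $(x+1)(x+2)(x+3)(x+4)(x+5)(x+7)$ |

The other seven Smith entries are $1$. This agrees with the example in [1].

The proof also gives an explicit decomposition into cyclic modules, of the kind whose existence is proved inductively in [4].

**Corollary.** *For $n\ge2$,*
$$\Lambda^n=\bigoplus_{\nu\vdash n,\ \nu_1=\nu_2}\mathbb Z[T]\,m_\nu .$$

*Proof.* The index set is $F_1$, and $b_\nu=m_\nu$ for $\nu\in F_1$. By (2), $\mathbb Z[T]\,m_\nu$ is the $\mathbb Z$-span of the basis vectors in the chain starting at $\nu$. These chains partition the basis. $\blacksquare$
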